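# Maximum Entropy Sampling Is Order Sampling: An Exact Top-*k* Rule for Conditional Poisson Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are two standard ways to draw $k$ out of $N$ units with unequal probabilities. Conditional Poisson sampling gives each subset a probability proportional to the product of its weights, and it has maximum entropy for its inclusion probabilities. Order sampling gives each unit an independent random key and keeps the $k$ smallest keys. Known order samplers, including Pareto sampling and the Gumbel top-$k$ rule, do not reproduce the conditional Poisson law outside special cases. We prove that every conditional Poisson design is exactly an order sampling design, for all $N$, all $k$ and all positive weights. The key distributions solve an explicit differential equation that adds one scalar correction to Pareto sampling. A shared table of $O(\delta^{-1}\log(N/\delta))$ numbers implements this correction to total variation error $\delta$. We also show that Sampford's design, the other classical design that Pareto sampling approximates, is in general not an order sampling design.

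## 1 Introduction

Drawing a weighted subset of fixed size is a basic operation in statistics and machine learning. Given weights $\lambda_1,\dots,\lambda_N>0$, the canonical law is

$$
\mu(S)=\frac{\prod_{i\in S}\lambda_i}{\sum_{|S'|=k}\prod_{i\in S'}\lambda_i},\qquad S\subseteq[N],\quad |S|=k. \tag{1}
$$

It is called the conditional Poisson, rejective or maximum entropy design [Háj64, CDL94].

A widely used mechanism for drawing subsets is order sampling [Ros97a]. Every unit generates an independent key, and the $k$ smallest keys win. Keys can be generated in parallel, read in any order, and merged across machines. Two applications call for the law (1) and this mechanism together.

**Survey sampling.** Repeated surveys often attach a permanent uniform random number to each unit. Computing keys from these numbers gives samples of fixed size whose overlap can be controlled [Ros97b, Ohl98]. The design (1) is attractive for different reasons: it can match any prescribed inclusion probabilities, it has the largest entropy among designs that do so, and its variance theory is well developed.

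**Discrete latent variables.** In machine learning, (1) is the $k$-subset distribution with logits $\theta_i=\log\lambda_i$. For $k=1$, it is sampled exactly by adding independent Gumbel noise to the logits and taking the maximizer. Perturb-and-MAP methods extend this recipe by taking the $k$ largest perturbed logits [PY11, NMF21].

**Limitations of existing methods.** Available samplers give up either the law or the mechanism.

- *Ranking methods are inexact.* Pareto sampling is only close to (1) [BTL06]. Its parameters can be tuned to match the inclusion probabilities [AJN02], but this does not match the joint law. The perturb-and-MAP samplers in use are also biased [AZNV23].
- *Exact methods are not rankings of independent keys.* They reject and redraw samples [Háj64, BTL06], or they make sequential decisions whose probabilities depend on earlier outcomes [CDL94, GM15, AZNV23].

This leaves a basic question. Are there independent keys $Y_1,\dots,Y_N$ such that

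$$
\mathbb P\big(\text{the $k$ smallest keys are those indexed by }S\big)=\mu(S)\quad\text{for every }S? \tag{2}
$$

The answer is yes for $k=1$, for $k=N-1$, and for equal weights. The general question is implicit in the work above, which measures or repairs the discrepancy. To our knowledge, neither a construction nor an impossibility proof was known.

We obtain the following results.

- Equation (2) has a solution for all $N$, $k$ and $\lambda$, given by an explicit differential equation (Section 4.1).
- The construction is stable. Each unit can compute an accurate key from its own weight, its own random number and a short common table (Section 4.2). Consequences for surveys and for perturb-and-MAP appear in Section 5.
- The analogue of (2) for Sampford's design [Sam67] fails, already for $N=10$ and $k=5$ (Section 6).

The positive results rest on one identity. As a threshold sweeps through the keys, the sample completed at any given instant follows a conditional Poisson law multiplied by a *linear* function of the inclusion indicators. An infinitesimal change of the weights also multiplies that law by a linear function. The weights can therefore be made to drift so that the two effects cancel.

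## 2 Related work

**Conditional Poisson sampling.** Hájek [Háj64] developed the asymptotic theory of (1). Chen, Dempster and Liu [CDL94] studied its maximum entropy property, the correspondence between weights and inclusion probabilities, and exact sequential samplers. We add a representation of the same law by independent keys.

**Order sampling.** Rosén [Ros97a, Ros97b] introduced the general class and analyzed Pareto sampling. Aires, Jonasson and Nerman [AJN02] proved that order sampling with a fixed distribution shape can attain prescribed first-order inclusion probabilities. The closest work to ours is by Bondesson, Traat and Lundqvist [BTL06]. They compare the Pareto, Sampford and conditional Poisson probability functions, and obtain the latter two designs from the first by acceptance–rejection. Our starting point, an integral over the value of the last selected key, is standard in this literature [TBM04, BTL06]. The new step is to choose key distributions that make this integral equal to (1).

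**Perturb-and-MAP.** Gumbel top-$k$ sampling is exact for successive sampling without replacement [KvHW19], which differs from (1). Niepert, Minervini and Franceschi [NMF21] proposed sum-of-gamma noise to approximate (1). Ahmed et al. [AZNV23] documented the resulting bias and used dynamic programming instead. We remove the bias by letting the noise distributions depend on the logits.

**Sample coordination.** Grafström and Matei [GM15] coordinate conditional Poisson samples through a sequential implementation. A sequential implementation in random order has constant stretch, by work of Anari, Haqi and Ma [AHM26] and Cesari and Colomboni [CC26]. Those guarantees are multiplicative, whereas our coordination bound is additive.

**Evolving exponential tilts.** Moving a parameter until a simulated statistic reaches a prescribed value does not generally produce the conditional law [LTLE03]. Pareto sampling is an instance of this failure. Our correction is close in spirit to the localization schemes of Chen and Eldan [CE22], where a drift in an external field compensates random jumps so that a measure evolves as a martingale. We use no theorem from that theory.

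## 3 Basic properties of order sampling

### 3.1 Poisson and conditional Poisson designs

Fix $1\le k\le N-1$. For $q\in(0,1)^N$, let $P_q$ be the law of the *Poisson sample* $A$, which contains each unit $i$ independently with probability $q_i$. Write

$$
b_<(q)=P_q(|A|<k),\qquad b_=(q)=P_q(|A|=k),\qquad b_>(q)=P_q(|A|>k).
$$

These functions are positive and smooth. With $\operatorname{logit}x=\log\{x/(1-x)\}$, the conditional Poisson design is

$$
\mu_q(S)=\frac{P_q(A=S)}{b_=(q)}\ \propto\ \exp\Big(\sum_{i\in S}\operatorname{logit}q_i\Big),\qquad |S|=k.
$$

Thus (1) equals $\mu_p$ when $p_i=s\lambda_i/(1+s\lambda_i)$, for any $s>0$. Exactly one value of $s$ gives $\sum_i p_i=k$. We then call $p$ *canonical*.

### 3.2 Keys generated by a path

**Definition 1.** A law on the $k$-subsets of $[N]$ is an *order sampling design* if it is the law of the indices of the $k$ smallest among $N$ independent, almost surely distinct real random variables.

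We specify keys through their distribution functions. A *path through $p$* is a continuous, piecewise $C^1$ map $F:\mathbb R\to(0,1)^N$ with $F(0)=p$ and strictly increasing coordinates. It is *complete* if

$$
\lim_{t\to\infty}b_<(F(t))=0,\qquad \lim_{t\to-\infty}b_>(F(t))=0.
$$

Given independent uniform variables $U_1,\dots,U_N$ on $(0,1)$, set

$$
Y_i=F_i^{-1}(U_i),\qquad A_t=\{i:Y_i\le t\}=\{i:U_i\le F_i(t)\}. \tag{3}
$$

Here $Y_i=+\infty$ if $U_i$ lies above the range of $F_i$, and $Y_i=-\infty$ if it lies below. The set $A_t$ has law $P_{F(t)}$.

**Lemma 2.** *For a complete path, the set $\widehat S$ indexing the $k$ smallest keys is almost surely well defined, and its law is an order sampling design. Moreover, $\widehat S\subseteq A_0$ or $A_0\subseteq\widehat S$.*

We may therefore view $\widehat S$ as a repair of the Poisson sample $A_0$. If $A_0$ is too small, the threshold moves forward and units enter. If it is too large, the threshold moves backward and units leave. The *completion time* $\tau$ is the $k$th smallest key in the first case and the $(k+1)$th smallest key in the second.

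### 3.3 A balance identity

For $t\ge0$ and $|S|=k$, define

$$
I_t(S)=\mathbb P\big(|A_0|<k,\ \tau\le t,\ \widehat S=S\big).
$$

Abbreviate $\mu_t=\mu_{F(t)}$, write $\mathbb E_t$ for expectation under $\mu_t$, and put

$$
g_i(t)=\frac{d}{dt}\operatorname{logit}F_i(t),\qquad W_t(S)=\sum_{i\in S}(1-F_i(t))\,g_i(t).
$$

Below, $b_<$ and $b_=$ are evaluated at $F(t)$.

**Proposition 3 (Balance identity).** *For a complete path, at every $t>0$ that is not a break point,*

$$
\frac{d}{dt}I_t(S)=b_=\,\mu_t(S)\,W_t(S), \tag{4}
$$

*and*

$$
\frac{d}{dt}\big\{I_t(S)+b_<\,\mu_t(S)\big\}=\mu_t(S)\big\{e_t(S)-\mathbb E_te_t\big\}, \tag{5}
$$

*where*

$$
e_t(S)=\sum_{i\in S}\big\{b_<+b_=(1-F_i(t))\big\}\,g_i(t).
$$

The quantity differentiated in (5) has a simple meaning. Samples completed by time $t$ are kept, and unfinished ones are replaced by a draw from $\mu_t$. This quantity stays constant if the summands of $e_t$ do not depend on $i$.

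## 4 Main results

### 4.1 An exact order sampler

Proposition 3 suggests taking $g_i$ inversely proportional to $b_<+b_=(1-F_i)$. Together with its mirror image for negative times, this gives the system

$$
F_i(0)=p_i,\qquad
F_i'(t)=
\begin{cases}
\dfrac{F_i(t)(1-F_i(t))}{1+\rho(t)\,(1-F_i(t))},& t>0,\\[3mm]
\dfrac{F_i(t)(1-F_i(t))}{1+\rho(t)\,F_i(t)},& t<0,
\end{cases} \tag{6}
$$

where

$$
\rho(t)=\frac{b_=(F(t))}{b_<(F(t))}\quad(t>0),\qquad
\rho(t)=\frac{b_=(F(t))}{b_>(F(t))}\quad(t<0). \tag{7}
$$

> **Algorithm 1: Conditional Poisson sampling by ranking**
>
> **Input:** $p\in(0,1)^N$, sample size $k$, independent uniforms $U_1,\dots,U_N$.
>
> 1. Solve (6)–(7). This step is deterministic and is done once.
> 2. For each unit $i$, compute $Y_i=F_i^{-1}(U_i)$.
>
> **Output:** the set $\widehat S$ of units with the $k$ smallest keys.

**Theorem 4.** *For every $1\le k\le N-1$ and every $p\in(0,1)^N$, the system (6)–(7) has a unique solution on $\mathbb R$, and this solution is a complete path. The output of Algorithm 1 satisfies*

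$$
\mathbb P(\widehat S=S)=\mu_p(S)\qquad\text{for all }|S|=k.
$$

*In particular, every conditional Poisson design is an order sampling design.*

**Relation to Pareto sampling.** Replacing $\rho$ by zero in (6) gives $Y_i=\operatorname{logit}U_i-\operatorname{logit}p_i$, the logarithm of the Pareto key. The whole difference between the two designs is thus carried by one scalar function.

**Monotonicity.** Once $\rho$ is known, all coordinates solve the same scalar equation, whose solutions cannot cross. Units of equal weight have identically distributed keys, and heavier units have stochastically smaller keys.

**Why this equation.** Since $1\le k\le N-1$, the right side of (5) vanishes for every $S$ only if all $N$ summands defining $e_t$ agree. Up to a change of time, (6) is the only path that cancels the bias at every instant.

### 4.2 Stability and computation

In practice, $\rho$ must be approximated. Let $r:\mathbb R\to[0,\infty)$ be bounded and piecewise continuous, and let $F^r$ solve (6) with $r$ in place of $\rho$. Let $\rho^r$ be the ratio (7) evaluated along $F^r$. Write $\widehat S^r$ and $\tau^r$ for the resulting sample and completion time.

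**Theorem 5 (Stability).** *The path $F^r$ is complete, and*

$$
d_{\mathrm{TV}}\big(\mathcal L(\widehat S^r),\mu_p\big)\le
\mathbb E\left[\Big|1-\frac{r(\tau^r)}{\rho^r(\tau^r)}\Big|\,;\ |A_0|\ne k\right].
$$

A relative error of at most $\delta$ in the correction therefore costs at most $\delta$ in total variation, whatever $N$, $k$ and the weights are.

Step functions $r$ are particularly convenient. On an interval where $r$ is constant, so is

$$
\operatorname{logit}F_i^r+r\log F_i^r-t\quad(t>0),\qquad
\operatorname{logit}F_i^r-r\log(1-F_i^r)-t\quad(t<0).
$$

Given the break points and values of $r$, unit $i$ obtains its key from $(p_i,U_i)$ by solving at most one monotone scalar equation per interval. Few intervals are needed.

**Proposition 6 (Size of the common table).** *If $p$ is canonical and $0<\delta<1$, there is a step function $r$ with at most*

$$
2+2\left\lceil\frac{\log((N+1)/\delta)}{\log(1+\delta)}\right\rceil
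$$

*pieces such that $d_{\mathrm{TV}}(\mathcal L(\widehat S^r),\mu_p)\le3\delta$.*

## 5 Consequences for surveys and perturb-and-MAP

### 5.1 Setup

Let $\pi\in(0,1)^N$ satisfy $\sum_i\pi_i=k$. There is a unique canonical $p$ for which $\mu_p$ has inclusion probabilities $\pi$. This law maximizes entropy among all laws on $k$-subsets with those inclusion probabilities [CDL94]. By Theorem 4, requiring a design to be an order sampling design costs no entropy.

### 5.2 Coordination with permanent random numbers

Consider two surveys with inclusion probabilities $\pi,\pi'$, possibly of different sizes. Under any coupling, their expected overlap lies between $\sum_i(\pi_i+\pi_i'-1)_+$ and $\sum_i\min(\pi_i,\pi_i')$. Let $p,p'$ be their canonical parameters. Put $d=\sum_ip_i(1-p_i)$, and define $d'$ likewise.

**Corollary 7.** *If both surveys run Algorithm 1 with the same numbers $U_i$, then*

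$$
\mathbb E|\widehat S\cap\widehat S'|\ge\sum_i\min(\pi_i,\pi_i')-\sqrt d-\sqrt{d'}.
$$

*If the second survey uses $1-U_i$ instead, then*

$$
\mathbb E|\widehat S\cap\widehat S'|\le\sum_i(\pi_i+\pi_i'-1)_++\sqrt d+\sqrt{d'}.
$$

Each sample has exactly its maximum entropy law, and neither survey needs the other's parameters. The bounds use only the nesting in Lemma 2.

### 5.3 Exact perturb-and-MAP

**Corollary 8.** *For every $\theta\in\mathbb R^N$ and $1\le k\le N-1$, there are independent real random variables $\xi_1,\dots,\xi_N$, with laws depending on $(\theta,k)$, such that*

$$
\mathbb P\Big(\operatorname*{arg\,max}_{|S'|=k}\sum_{i\in S'}(\theta_i+\xi_i)=S\Big)\ \propto\ \exp\Big(\sum_{i\in S}\theta_i\Big).
$$

## 6 Sampford sampling is not order sampling

### 6.1 Setup

For $p\in(0,1)^N$ with $\sum_ip_i=k$, Sampford's design [Sam67] is

$$
\nu_p(S)\ \propto\ \Big(\sum_{j\notin S}p_j\Big)\prod_{i\in S}\frac{p_i}{1-p_i},\qquad |S|=k. \tag{8}
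$$

It has inclusion probabilities $p$ and is very close to Pareto sampling [BTL06]. One might expect a correction like (6) to reproduce it too. The next inequality rules this out.

### 6.2 An obstruction

With independent keys, several possible single exchanges force a double exchange to have appreciable probability.

**Lemma 9.** *Let $\widehat S$ follow an order sampling design, let $a_1,\dots,a_5,c_1,\dots,c_5$ be distinct units, and let $0<m<1$. Suppose that*

$$
\mathbb P(c_j\in\widehat S,\ a_j\notin\widehat S)>m\{1+\log(1/m)\},\qquad j=1,\dots,5.
$$

*Then, with probability at least $m^{5/2}$, the sample contains at least two of the $c_j$ or omits at least two of the $a_j$.*

**Theorem 10.** *Let $N=10$ and $k=5$. Give five units $p_i=1-\varepsilon$ and the other five $p_i=\varepsilon$. For all sufficiently small $\varepsilon>0$, the design $\nu_p$ is not an order sampling design.*

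## 7 Conclusion

Ranking independent keys can reproduce every conditional Poisson design exactly, but it cannot reproduce every Sampford design. The exact keys differ from Pareto keys through one scalar function, and errors in that function have a controlled effect on the sample.

The construction has costs that the Gumbel trick for $k=1$ does not. The function $\rho$ depends on $k$ and on the whole weight vector, and we have no closed form for it. We do not claim a speed advantage over sequential samplers for a single draw. We leave open whether one set of independent keys can give conditional Poisson samples for all $k$ simultaneously.

## References

[AHM26] N. Anari, A. Haqi and E. Ma. On rounding on the hypersimplex. arXiv:2606.00996, 2026.

[AJN02] N. Aires, J. Jonasson and O. Nerman. Order sampling design with prescribed inclusion probabilities. *Scand. J. Statist.* 29, 2002.

[AZNV23] K. Ahmed, Z. Zeng, M. Niepert and G. Van den Broeck. SIMPLE: A gradient estimator for $k$-subset sampling. *ICLR*, 2023.

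[BTL06] L. Bondesson, I. Traat and A. Lundqvist. Pareto sampling versus Sampford and conditional Poisson sampling. *Scand. J. Statist.* 33, 2006.

[CC26] T. Cesari and R. Colomboni. Sharp normalized covariance bounds and constant-stretch correlated sampling on the hypersimplex. arXiv:2607.13990, 2026.

[CDL94] X.-H. Chen, A. P. Dempster and J. S. Liu. Weighted finite population sampling to maximize entropy. *Biometrika* 81, 1994.

[CE22] Y. Chen and R. Eldan. Localization schemes: A framework for proving mixing bounds for Markov chains. *FOCS*, 2022.

[Dar64] J. N. Darroch. On the distribution of the number of successes in independent trials. *Ann. Math. Statist.* 35, 1964.

[Efr65] B. Efron. Increasing properties of Pólya frequency functions. *Ann. Math. Statist.* 36, 1965.

[GM15] A. Grafström and A. Matei. Coordination of conditional Poisson samples. *J. Official Statist.* 31, 2015.

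[Háj64] J. Hájek. Asymptotic theory of rejective sampling with varying probabilities from a finite population. *Ann. Math. Statist.* 35, 1964.

[KvHW19] W. Kool, H. van Hoof and M. Welling. Stochastic beams and where to find them: The Gumbel-top-$k$ trick for sampling sequences without replacement. *ICML*, 2019.

[LTLE03] B. H. Lindqvist, G. Taraldsen, M. Lillegård and S. Engen. A counterexample to a claim about stochastic simulations. *Biometrika* 90, 2003.

[NMF21] M. Niepert, P. Minervini and L. Franceschi. Implicit MLE: Backpropagating through discrete exponential family distributions. *NeurIPS*, 2021.

[Ohl98] E. Ohlsson. Sequential Poisson sampling. *J. Official Statist.* 14, 1998.

[PY11] G. Papandreou and A. Yuille. Perturb-and-MAP random fields: Using discrete optimization to learn and sample from energy models. *ICCV*, 2011.

[Ros97a] B. Rosén. Asymptotic theory for order sampling. *J. Statist. Plann. Inference* 62, 1997.

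[Ros97b] B. Rosén. On sampling with probability proportional to size. *J. Statist. Plann. Inference* 62, 1997.

[Sam67] M. R. Sampford. On sampling without replacement with unequal probabilities of selection. *Biometrika* 54, 1967.

[TBM04] I. Traat, L. Bondesson and K. Meister. Sampling design and sample selection through distribution theory. *J. Statist. Plann. Inference* 123, 2004.

## Appendix A. Proofs for Section 3

**Proof of Lemma 2.** The keys are independent and have no atoms in $\mathbb R$, so finite keys are almost surely distinct.

For every $t$, the probability that fewer than $k$ keys are below $+\infty$ is at most $b_<(F(t))$. The probability that more than $k$ keys equal $-\infty$ is at most $b_>(F(t))$. By completeness, both probabilities are zero. Hence the $k$th smallest key is almost surely strictly less than the $(k+1)$th, and $\widehat S$ is well defined. The same observations show that $\tau$ is almost surely finite on $\{|A_0|\ne k\}$.

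To obtain real keys, put

$$
Z_i=\begin{cases}U_i-3,&Y_i=-\infty,\\ \arctan Y_i,&Y_i\in\mathbb R,\\ U_i+2,&Y_i=+\infty.\end{cases}
$$

These variables are independent and almost surely distinct. They preserve every strict inequality among the $Y_i$, so they select the same set $\widehat S$. Finally, $A_0$ and $\widehat S$ are both initial segments of the ranking by $Z$, so one contains the other. ∎

**Proof of Proposition 3.** Split the event defining $I_t(S)$ according to the unit $i\in S$ with the largest key and the value $s\in(0,t]$ of that key. Independence gives

$$
I_t(S)=\int_0^t\sum_{i\in S}F_i'(s)\prod_{j\in S\setminus\{i\}}F_j(s)\prod_{j\notin S}(1-F_j(s))\,ds.
$$

The integrand is $P_{F(s)}(A=S)\sum_{i\in S}F_i'(s)/F_i(s)$. Since $F_i'/F_i=(1-F_i)g_i$, this proves (4).

Let $G_t(S)=\sum_{i\in S}g_i(t)$. Differentiating the exponential form of $\mu_t$ gives

$$
\frac{d}{dt}\mu_t(S)=\mu_t(S)\{G_t(S)-\mathbb E_tG_t\}.
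$$

Because $e_t=b_=W_t+b_<G_t$, it follows that

$$
\frac{d}{dt}\{I_t(S)+b_<\mu_t(S)\}=\mu_t(S)\{e_t(S)+\kappa(t)\}, \tag{9}
$$

where $\kappa(t)=\frac{d}{dt}b_<(F(t))-b_<\,\mathbb E_tG_t$ does not depend on $S$. On the other hand,

$$
\sum_{|S|=k}I_t(S)=\mathbb P(|A_0|<k\le|A_t|)=b_<(p)-b_<(F(t)). \tag{10}
$$

So the left side of (9) sums to zero over $S$. This forces $\kappa(t)=-\mathbb E_te_t$, which proves (5). ∎

## Appendix B. Proofs for Section 4

### B.1 Reflection

Each argument for $t>0$ transfers to $t<0$ through

$$
\widetilde k=N-k,\qquad \widetilde F_i(t)=1-F_i(-t),\qquad \widetilde U_i=1-U_i.
$$

The reflected keys are $-Y_i$, so the reflected sample is $[N]\setminus\widehat S$. Up to a null set, the event $|A_0|>k$ becomes $|\widetilde A_0|<\widetilde k$. The reflection exchanges $b_<$ with $b_>$ and preserves $b_=$. It therefore turns the negative-time equations (6)–(7) into the positive-time equations for $\widetilde k$. Finally, the conditional Poisson design with parameters $(1-p,N-k)$ gives $[N]\setminus S$ the probability $\mu_p(S)$.

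### B.2 Proof of Theorem 4

*Existence and uniqueness.* In the coordinates $x_i=\operatorname{logit}F_i$, the system for $t\ge0$ is the autonomous equation

$$
x_i'=g_i=\frac{1}{1+\rho\,(1-F_i)},\qquad \rho=\frac{b_=(F)}{b_<(F)}.
$$

Its right side is smooth on $\mathbb R^N$ and takes values in $(0,1)$. Hence there is a unique solution on $[0,\infty)$, and its coordinates are strictly increasing. Reflection gives the solution on $(-\infty,0]$.

*Completeness.* The function $b_<(F(t))=\mathbb P(|A_t|<k)$ is nonincreasing. Suppose its limit $\beta$ were positive. Then $\rho\le1/\beta$, so $g_i\ge\beta/(1+\beta)$ for all $i$ and all $t>0$. Every $F_i(t)$ would tend to one, which forces $b_<(F(t))\to0$. This contradiction shows that $\beta=0$. Reflection gives the limit at $-\infty$.

*Exactness.* For $t>0$ and every $i$,

$$
\{b_<+b_=(1-F_i)\}\,g_i=b_<\{1+\rho(1-F_i)\}\,g_i=b_<.
$$

Thus $e_t(S)=kb_<$ for every $S$, and the right side of (5) vanishes. Since $I_0(S)=0$,

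$$
I_t(S)+b_<(F(t))\,\mu_t(S)=b_<(p)\,\mu_p(S)\qquad(t\ge0).
$$

Letting $t\to\infty$ and using completeness gives

$$
\mathbb P(\widehat S=S,\ |A_0|<k)=b_<(p)\,\mu_p(S).
$$

By reflection,

$$
\mathbb P(\widehat S=S,\ |A_0|>k)=b_>(p)\,\mu_p(S).
$$

When $|A_0|=k$ we have $\widehat S=A_0$, so

$$
\mathbb P(\widehat S=S,\ |A_0|=k)=b_=(p)\,\mu_p(S).
$$

Adding these three equalities gives $\mathbb P(\widehat S=S)=\mu_p(S)$. By Lemma 2, this law is an order sampling design. ∎

### B.3 Proof of Theorem 5

Along $F^r$ we have $1/(1+\sup r)\le g_i\le1$. The path therefore exists on $\mathbb R$, and each coordinate increases from zero to one. In particular, it is complete.

For $t>0$, the relation $g_i\{1+r(1-F_i^r)\}=1$ gives

$$
e_t(S)=kb_<+(b_=-rb_<)W_t(S)=kb_<+\Big(1-\frac r{\rho^r}\Big)b_=W_t(S).
$$

Since $W_t\ge0$, we have $\mathbb E_t|W_t-\mathbb E_tW_t|\le2\,\mathbb E_tW_t$. By (4) and (10), the function $f(t)=b_=\,\mathbb E_tW_t$ is the density of $\tau^r$ restricted to the event $\{|A_0|<k\}$. Equation (5) now yields

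$$
\sum_S\Big|\frac d{dt}\{I_t(S)+b_<\mu_t(S)\}\Big|\le2\,\Big|1-\frac{r(t)}{\rho^r(t)}\Big|\,f(t).
$$

Integrating over $(0,\infty)$ and using completeness,

$$
\sum_S\big|\mathbb P(\widehat S^r=S,\ |A_0|<k)-b_<(p)\mu_p(S)\big|
\le2\,\mathbb E\left[\Big|1-\frac{r(\tau^r)}{\rho^r(\tau^r)}\Big|\,;\ |A_0|<k\right].
$$

Reflection gives the corresponding bound on $\{|A_0|>k\}$. The event $\{|A_0|=k\}$ contributes no error. Adding the bounds and dividing by two proves the theorem. ∎

### B.4 Proof of Proposition 6

We use two classical facts about independent Bernoulli trials.

- The probability $P_q(i\in A\mid|A|=j)$ is nondecreasing in $j$ [Efr65].
- If the mean of $|A|$ is an integer, that integer is a mode of $|A|$ [Dar64].

The second fact gives $b_=(p)\ge1/(N+1)$. The first shows that, along any path,

$$
\frac d{dt}\log\frac{b_=(F(t))}{b_<(F(t))}
=\sum_ig_i\big\{\mathbb P(i\in A_t\mid|A_t|=k)-\mathbb P(i\in A_t\mid|A_t|<k)\big\}\ge0.
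$$

So $\rho^r$ is nondecreasing on $(0,\infty)$ for every choice of $r$.

Construct $r$ on $[0,\infty)$ as follows. Start from the value $b_=(p)/b_<(p)\ge1/(N+1)$. While the current value is below $1/\delta$, keep it until $\rho^r$ reaches $1+\delta$ times that value, and then multiply it by $1+\delta$. If that time never comes, or if the current value is at least $1/\delta$, keep the value forever. This uses at most $1+\lceil\log((N+1)/\delta)/\log(1+\delta)\rceil$ pieces.

By construction, $r=\rho^r$ at the start of each piece and $r\le\rho^r$ throughout. While $r<1/\delta$, we have $0\le1-r/\rho^r\le\delta$. If $r$ first becomes at least $1/\delta$ at time $t_*$, then $0\le1-r/\rho^r\le1$ afterwards, and

$$
\mathbb P(|A_0|<k,\ \tau^r>t_*)=b_<(F^r(t_*))=\frac{b_=(F^r(t_*))}{r(t_*)}\le\delta.
$$

Use the reflected construction for $t<0$. In Theorem 5, the times with $r<1/\delta$ contribute at most $\delta$ in total. Each of the two remaining tails contributes at most $\delta$. ∎

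## Appendix C. Proofs for Section 5

**Proof of Corollary 7.** Write $A=A_0$. Since $p$ is canonical, $|A|$ has mean $k$ and variance $d$. By Lemma 2,

$$
\mathbb E|\widehat S\setminus A|=\mathbb E|A\setminus\widehat S|=\tfrac12\,\mathbb E\big||A|-k\big|\le\tfrac12\sqrt d.
$$

It follows that $\sum_i(\pi_i-p_i)_+$ and $\sum_i(p_i-\pi_i)_+$ are each at most $\sqrt d/2$. The same bounds hold for the second survey.

With common random numbers,

$$
\mathbb E|A\cap A'|=\sum_i\min(p_i,p_i')\ge\sum_i\min(\pi_i,\pi_i')-\tfrac12(\sqrt d+\sqrt{d'}).
$$

The first claim follows from $|\widehat S\cap\widehat S'|\ge|A\cap A'|-|A\setminus\widehat S|-|A'\setminus\widehat S'|$.

With complementary random numbers,

$$
\mathbb E|A\cap A'|=\sum_i(p_i+p_i'-1)_+\le\sum_i(\pi_i+\pi_i'-1)_++\tfrac12(\sqrt d+\sqrt{d'}).
$$

The second claim follows from $|\widehat S\cap\widehat S'|\le|A\cap A'|+|\widehat S\setminus A|+|\widehat S'\setminus A'|$. ∎

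**Proof of Corollary 8.** Apply Theorem 4 with $\operatorname{logit}p_i=\theta_i$. Take $\xi_i=-Z_i-\theta_i$, where $Z_i$ is the real key from the proof of Lemma 2. ∎

## Appendix D. Proofs for Section 6

**Proof of Lemma 9.** Let $Y_1,\dots,Y_N$ be independent real keys generating $\widehat S$, and let $H_i(t)=\mathbb P(Y_i\le t)$. Fix a pair $(a,c)=(a_j,c_j)$.

Suppose that $H_c(t)(1-H_a(t))\le m$ for all $t$. The variable $H_c(Y_c)$ is stochastically at least uniform on $(0,1)$, so

$$
\mathbb P(Y_c<Y_a)=\mathbb E[1-H_a(Y_c)]\le\int_0^1\min(1,m/u)\,du=m\{1+\log(1/m)\}.
$$

This contradicts the hypothesis, because $c\in\widehat S$ and $a\notin\widehat S$ imply $Y_c<Y_a$. Hence for each $j$ there is a time $t_j$ such that

$$
u_j=H_{c_j}(t_j),\qquad v_j=1-H_{a_j}(t_j)
$$

satisfy $u_jv_j\ge m$. In particular, $u_j\ge m$ and $v_j\ge m$.

Relabel the pairs so that $t_1\le\dots\le t_5$. For $j\in\{2,4\}$, let

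$$
E_j=\big\{\max(Y_{c_{j-1}},Y_{c_j})\le t_j<\min(Y_{a_j},Y_{a_{j+1}})\big\}.
$$

Independence and monotonicity give $\mathbb P(E_j)\ge u_{j-1}u_jv_jv_{j+1}$. Therefore

$$
\mathbb P(E_2)\,\mathbb P(E_4)\ge u_1\,(u_2v_2)\,(u_3v_3)\,(u_4v_4)\,v_5\ge m^5,
$$

and one of the two events has probability at least $m^{5/2}$. On $E_j$, either the sample omits both $a_j$ and $a_{j+1}$, or it contains one of them and hence contains both $c_{j-1}$ and $c_j$. ∎

**Proof of Theorem 10.** Let $a_1,\dots,a_5$ be the units with $p_i=1-\varepsilon$, and let $c_1,\dots,c_5$ be the others. For $|S|=5$, let $J(S)$ be the number of $c_j$ in $S$. This is also the number of $a_j$ omitted.

After removing a common factor, (8) assigns to each set with $J(S)=\ell$ the weight

$$
w_\ell=\{\ell(1-\varepsilon)+(5-\ell)\varepsilon\}\Big(\frac{\varepsilon}{1-\varepsilon}\Big)^{2\ell}.
$$

As $\varepsilon\to0$, we have $w_0=5\varepsilon$, $w_1=(1+o(1))\varepsilon^2$, and $w_\ell=O(\varepsilon^4)$ for $\ell\ge2$. The total weight is $5\varepsilon+O(\varepsilon^2)$. Thus each single exchange has probability $(1+o(1))\varepsilon/5$, while

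$$
\nu_p(J\ge2)=O(\varepsilon^3). \tag{11}
$$

Take $m=\varepsilon^{11/10}$. Then $m\{1+\log(1/m)\}=o(\varepsilon)$, so the hypothesis of Lemma 9 holds for small $\varepsilon$. If $\nu_p$ were an order sampling design, the lemma would give $\nu_p(J\ge2)\ge\varepsilon^{11/4}$. This contradicts (11) for all sufficiently small $\varepsilon$. ∎
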